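\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open problem}
\newcommand{\R}{\mathbb R}
\allowdisplaybreaks

\begin{document}

\title[Nonuniqueness in dimensions six and seven]{The half-space Schr\"odinger equation at the critical boundary value: nonuniqueness and local rigidity in dimensions six and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_0$ be the even positive solution of $-w''+w=w^p$ that vanishes at infinity. We consider bounded positive solutions of
\[
-\Delta v+v=v^p\quad\text{in }\R^N_+,\qquad v=w_0(0)\quad\text{on }\partial\R^N_+,
\]
that tend to zero uniformly as $x_N\to\infty$. Le recently showed that $w_0(x_N)$ is the only one when $N\le5$. He found others when $N\ge8$, and when $N=7$ and a coefficient $\kappa(p)$ is positive, and he asked whether uniqueness holds for $N=6$. We answer in the negative: a second solution exists for every $p>2$ close to $2$. Thus five is the largest dimension in which uniqueness holds for all $p>1$. For $N=7$ we find a continuum of periodic solutions for every $p$ near $9/5$, where $\kappa$ is negative. We also prove that $w_0$ is isolated in $L^\infty$ when $N=6$ and $p>1$, and when $N=7$ and $\kappa(p)<0$, a range that contains $1<p\le9/5$. Global uniqueness for the remaining exponents is left open.

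The new solutions are bubbles trapped near the boundary. They are obtained from an explicit barrier for the noncoercive linearized operator and two Pohozaev identities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $N\ge2$ and $p>1$. Points of $\R^N_+$ are written $x=(x',t)$, with $x'\in\R^{N-1}$ and $t=x_N>0$. Put
\[
c_p=\Big(\frac{p+1}2\Big)^{\frac1{p-1}},\qquad
w_0(t)=c_p\Big[\cosh\Big(\frac{p-1}2t\Big)\Big]^{-\frac2{p-1}}.
\]
The function $w_0(t)$ solves
\begin{equation}\label{P}
\begin{cases}
-\Delta v+v=v^p&\text{in }\R^N_+,\\
v=c_p&\text{on }\partial\R^N_+,\\
v(x',t)\to0&\text{as }t\to\infty,\text{ uniformly in }x'.
\end{cases}
\end{equation}
Solutions are understood to lie in $C^2(\R^N_+)\cap C(\overline{\R^N_+})$. Fern\'andez and Weth \cite{FW} showed that $c_p$ is the largest constant boundary value for which a bounded positive solution exists. They asked whether $w_0$ is the only bounded positive solution of \eqref{P}.

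Sourdis \cite{So1,So2} proved that it is for $N\le3$, and for $N=4,5$ under restrictions on $p$. The best results so far are those of Le \cite[Theorems 3, 5 and 6]{Le}. Uniqueness holds for $N\le5$ and all $p>1$. If $N\ge8$, or if $N=7$ and $\kappa(p)>0$, there are other solutions arbitrarily close to $w_0$ in $L^\infty$. The coefficient $\kappa$, recalled in \eqref{kappa}, is continuous, positive for $p\ge2$ and negative near $p=1$. The case $N=6$ is posed as \cite[Open problem 4]{Le}, and the case $N=7$, $\kappa(p)\le0$ is also left open there.

\subsection{Two balance laws and a tail}
The solutions of \cite{Le} differ from $w_0$ by a small and widely spread function. Ours differ from it by a large and concentrated one. We take $p$ near the Sobolev exponent of $\R^N$ and add to $w_0$ a bubble of width $\delta$ at height $d$, with $\delta\ll d\ll1$. Informally, three things have to be checked.

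\emph{Translation.} The profile $w_0$ attracts the bubble to the boundary, and the Dirichlet condition repels it. This balance fixes $d$.

\emph{Dilation.} For $N=6$ and $p=2$ the bubble feels the linear coefficient $2w_0(0)-1=2$. This is positive, so it can be balanced by making $p$ slightly supercritical. For $N=7$ the mass term dominates and has the opposite sign. We balance it against the interaction within a periodic row of bubbles.

\emph{The tail.} The linearization at $w_0$ is not coercive. With five unbounded tangential directions, a localized source produces a tail of order $|x'|^{-3}$, whose square is integrable. With four or fewer directions this integrability is lost, in agreement with uniqueness for $N\le5$.

Several ingredients have precedents. Weighted supremum norms for slightly supercritical problems were used in \cite{DFM}, and the balance between a supercritical exponent and a linear term appears in \cite{DDM,GJP}. The effect of a background solution on a six-dimensional bubble is known from \cite{Dr,RV}. Rings and lattices of bubbles were built in \cite{CWY,LWX}, and the use of Pohozaev identities as reduced equations follows \cite{PWY}.

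\subsection{Main results}

\begin{theorem}[Nonuniqueness in dimension six]\label{T6}
Let $N=6$. There is $\varepsilon_0>0$ such that, for every $p\in(2,2+\varepsilon_0)$, problem \eqref{P} has a bounded positive solution $v_p$, radial in $x'$, with
\[
0<v_p-w_0\le C(p)(1+|x'|)^{-3}e^{-t/2}\qquad\text{in }\R^6_+.
\]
As $p\downarrow2$ one has $(p-2)\sup v_p\to30$ and
\[
\delta_p^2\,v_p(d_pe_6+\delta_py)\to\frac{24}{(1+|y|^2)^2}\quad\text{locally uniformly in }\R^6,
\]
for suitable numbers $\delta_p,d_p>0$ with $\delta_p^2\sim\frac45(p-2)$ and $d_p^6\sim\frac{16}5(p-2)$.
\end{theorem}

A solution in one dimension is also a solution in every higher one. Together with \cite[Theorem 3]{Le}, this identifies the optimal dimension.

\begin{corollary}
The profile $w_0$ is the only bounded positive solution of \eqref{P} for every $p>1$ if and only if $N\le5$.
\end{corollary}

\begin{theorem}[Periodic solutions in dimension seven]\label{T7}
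Let $N=7$. There is $\ell_0>0$ such that, whenever $0<\ell<\ell_0$ and $|p-\frac95|\le\ell^4$, problem \eqref{P} has a bounded positive solution whose group of translation symmetries is exactly $\ell\mathbb Ze_1$. In particular, for $|p-\frac95|<\ell_0^4$ there is a continuum of solutions, no two of which are related by an isometry of the half-space.
\end{theorem}

By the next result and the continuity of $\kappa$, exponents near $9/5$ are not covered by \cite{Le}. So $\kappa>0$ is not necessary for nonuniqueness.

\begin{proposition}\label{Pk}
One has $\kappa(p)<0$ for all $1<p\le9/5$.
\end{proposition}

The large amplitude in Theorems \ref{T6} and \ref{T7} is not an accident: there are no other solutions near $w_0$. No symmetry or tangential decay is assumed in the following statement.

\begin{theorem}[Local rigidity]\label{Tgap}
Let $N=6$ and $p>1$, or let $N=7$ and $\kappa(p)<0$. There is $\eta=\eta(N,p)>0$ such that every bounded positive solution of \eqref{P} with $\|v-w_0\|_{L^\infty}\le\eta$ equals $w_0$.
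\end{theorem}

With the three theorems of \cite{Le} quoted above, this settles the local question except at the zeros of $\kappa$ in dimension seven.

\begin{corollary}
Let $N\ge2$ and $p>1$, with $\kappa(p)\ne0$ if $N=7$. Then $w_0$ is isolated in $L^\infty$ among the bounded positive solutions of \eqref{P} if and only if $N\le6$, or $N=7$ and $\kappa(p)<0$.
\end{corollary}

We do not obtain a global classification. The constants $\varepsilon_0$ and $\ell_0$ are not explicit, and the following questions remain.

\begin{problem}
For $N=6$, does uniqueness hold for $p\le2$, and does it fail for every $p>2$? For $N=7$, does it fail for every $p\ge9/5$, and does it hold for $p$ near $1$?
\end{problem}

\subsection{Organization}
Section \ref{S2} fixes the notation. Sections \ref{S3} and \ref{S4} solve the equation up to two multipliers, and Section \ref{S5} removes them, proving Theorems \ref{T6} and \ref{T7}. Theorem \ref{Tgap} is proved in Section \ref{S6}, and Proposition \ref{Pk} in Appendix \ref{SA}.

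\section{Preliminaries}\label{S2}

\subsection{The equation for the difference}
We write $w=w_0$, $Z=-w'$ and
\[
\mathcal L=-\partial_{tt}+1-pw^{p-1},\qquad L=-\Delta_{x'}+\mathcal L,\qquad
R(t,s)=(w+s_+)^p-w^p-pw^{p-1}s_+.
\]
The function $R$ is nonnegative, and it is convex and $C^1$ in $s$. For $\phi\ge0$, the function $w+\phi$ solves the equation in \eqref{P} exactly when
\begin{equation}\label{eqphi}
L\phi=R(t,\phi).
\end{equation}
We have $w\asymp e^{-t}$ and $Z\asymp\min\{t,1\}e^{-t}$, locally uniformly in $p$. Since $\mathcal LZ=0$, $Z(0)=0$ and $Z>0$ on $(0,\infty)$, the Dirichlet operator $\mathcal L$ on $L^2(0,\infty)$ is nonnegative with kernel $\R Z$. Its essential spectrum is $[1,\infty)$, so $\mathcal L\ge\gamma$ on $Z^\perp$ for some $\gamma>0$. For $p\le2$ one can take $\gamma=(p-1)(3-p)$, by the explicit P\"oschl--Teller spectrum; see \cite[Lemma 17]{Le}.

Following \cite{Le}, put $\nu=\int_0^\infty Z^2$, $g=\frac{p(p-1)}2w^{p-2}Z^2$ and $C_p=\nu^{-1}\int_0^\infty gZ$. Let $h\in H^2\cap H^1_0(0,\infty)$ be the solution of $\mathcal Lh=g-C_pZ$ orthogonal to $Z$. Then $\kappa=\kappa(p)$ is defined by
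\begin{equation}\label{kappa}
\nu\kappa=2\int_0^\infty gh\,dt+\frac{p(p-1)(p-2)}6\int_0^\infty w^{p-3}Z^4\,dt.
\end{equation}

\subsection{Bubbles and parameters}
From here to the end of Section \ref{S5}, $N\in\{6,7\}$ and
\[
a=\frac{N-2}2,\qquad q=\frac{N+2}{N-2},\qquad p=q+\varepsilon.
\]
The bubble $U(y)=(N(N-2))^{a/2}(1+|y|^2)^{-a}$ solves $-\Delta U=U^q$ in $\R^N$. We set
\[
m=\int_{\R^N}U^q,\qquad\zeta_0=y\cdot\nabla U+aU,\qquad\zeta_1=\partial_NU.
\]
By \cite{BE}, the solutions of $-\Delta\psi=qU^{q-1}\psi$ in $\mathcal D^{1,2}(\R^N)$ are spanned by $\zeta_0$ and $\partial_1U,\dots,\partial_NU$. Fix $\Xi_0,\Xi_1\in C_c^\infty(B_1)$, radial in $y'$, such that $(\int\Xi_i\zeta_j)_{i,j}$ is the identity matrix.

Let $(\mu_1,\mu_2)$ range over a fixed compact rectangle $Q\subset(0,\infty)^2$, chosen in Section \ref{S5}. We work in one of the two regimes
\begin{equation}\label{regime}
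\begin{aligned}
N=6:&\quad\varepsilon\downarrow0,&&\ell=\infty,&&\delta=\mu_1\varepsilon^{1/2},&&\sigma=\delta^2,\\
N=7:&\quad\ell\downarrow0,&&|\varepsilon|\le\ell^4,&&\delta=\mu_1\ell^{5/3},&&\sigma=\delta^{5/2}/\ell.
\end{aligned}
\end{equation}
In both, $d=\mu_2\sigma^{1/6}$ and $\xi=de_N$. All limits refer to \eqref{regime}. They are uniform in the remaining parameters, as are all constants $C$. Note that
\[
d\to0,\qquad\delta|\log\delta|=o(d),\qquad\delta/\ell\to0,\qquad\delta^\varepsilon\to1,
\]
and that $\ell=o(d)$ when $N=7$, because then $d\asymp\ell^{19/36}$.

Let $D=\{x\in\R^N_+:|x_1|<\ell/2\}$, which is the whole half-space if $N=6$. For $N=6$, a function is called \emph{symmetric} if it is radial in $x'$. For $N=7$, it is called symmetric if it is even and $\ell$-periodic in $x_1$ and radial in $(x_2,\dots,x_6)$. Functions defined on $\overline D$ are extended periodically when $N=7$.

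\section{Linear theory}\label{S3}

\subsection{The Green operator}
On $\overline D$ define
\begin{equation}\label{weights}
r=|x'|+\min\{1,\delta+|t-d|\},\qquad
\Theta=\delta^ar^{2-N}(1+r)\Big(1+\frac r\ell\Big)e^{-t/2},\qquad
\Omega=\frac{\delta}{r^3}\,\Theta.
\end{equation}
Let $Y$ be the Banach space of continuous symmetric functions with $\|f\|:=\sup|f|/\Omega<\infty$. We have $r\ge\delta$ and
\[
\int_{D\cap\{r\le\rho\}}e^{-t/2}\,dx\le\frac{C\rho^N}{(1+\rho)(1+\rho/\ell)}.
\]
Summing over dyadic shells gives
\begin{gather}
\int_{D\cap\{r\le\rho\}}\Theta\le C\delta^a\rho^2,\qquad
\int_{D\cap\{r\ge\rho\}}\Omega\le\frac{C\delta^{a+1}}\rho,\qquad
\int_D\min\{r,1\}\,\Omega\le C\delta^{a+1}|\log\delta|,\label{int1}\\
\int_{D\cap\{r\ge\rho\}}\Theta^2\le C\delta^{2a}\rho^{4-N}\qquad\text{if }\rho\le\min\{1,\ell\}.\label{int2}
\end{gather}

Because $\mathcal L\ge0$, the Poincar\'e inequality in $x'$ shows that $L$ has a positive first Dirichlet eigenvalue on every bounded subdomain of $\R^N_+$. So $L$ satisfies the maximum principle there. Let $\mathcal G$ be the integral operator whose kernel is the increasing limit of the Green functions of such subdomains. It preserves positivity, commutes with the isometries in $x'$, and does not depend on $\delta$ or $d$.

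\begin{lemma}\label{Lgreen}
If $f\in Y$, then $\phi=\mathcal Gf$ is a symmetric strong solution of $L\phi=f$ that vanishes on $\partial\R^N_+$, and
\[
|\phi|+\min\{r,1\}|\nabla\phi|\le C\|f\|\,\Theta.
\]
\end{lemma}

\begin{proof}
For $j\ge4$, $b>0$ and $S=(b^2+|z|^2)^{1/2}$ on $\R^j$, one has
\[
-\Delta S^{-\theta}=\theta(j-2-\theta)S^{-\theta-2}+\theta(\theta+2)b^2S^{-\theta-4}.
\]
Since $b\le S$ and $2j(j-2)\ge j^2-1$, it follows that
\begin{equation}\label{super}
-\Delta(2S^{2-j}-bS^{1-j})\ge bS^{-j-1},\qquad-\Delta S^{3-j}\ge S^{1-j}.
\end{equation}

\emph{Step 1: a barrier at infinity.} Let $\vartheta(t)=e^{-t/2}-e^{-t}$, so that $\mathcal L\vartheta=\frac34e^{-t/2}-pw^{p-1}\vartheta$. As $p\ge\frac32$ and $\vartheta(0)=0$, there is a constant $A$ with $pw^{p-1}\vartheta\le AZ$. With $S=(b^2+|x'|^2)^{1/2}$, put
\[
\Psi_\infty=\frac Ab\,Z\,(2S^{3-N}-bS^{2-N})+\vartheta S^{-N}.
\]
We use $\mathcal LZ=0$, \eqref{super} with $j=N-1$, and $|\Delta_{x'}S^{-N}|\le Cb^{-2}S^{-N}$. For a fixed large $b$ they give
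\[
L\Psi_\infty\ge\tfrac12e^{-t/2}S^{-N},\qquad0\le\Psi_\infty\le C(1+|x'|)^{3-N}e^{-t/2}.
\]

\emph{Step 2: one bubble.} Now let $S=(\delta^2+|x-\xi|^2)^{1/2}$. Let $\Psi_0$ be the product of $2S^{2-N}-\delta S^{1-N}+S^{3-N}$ with a nonnegative cutoff that equals $1$ on $B_2$ and is supported in $B_3$. On $B_2\cap\R^N_+$, \eqref{super} gives
\[
L\Psi_0\ge\delta S^{-N-1}+S^{1-N}-CS^{2-N}\ge\delta S^{-N-1}-C.
\]
On the rest of its support, $L\Psi_0\ge-C$.

Let $r_0,\Theta_0,\Omega_0$ be given on all of $\R^N_+$ by \eqref{weights} with $\ell=\infty$. Then $r_0\asymp S$ in $B_3$ and $r_0\asymp1+|x'|$ outside $B_2$. Hence, for a large constant $A'$, the function $\Psi=\delta^a(\Psi_0+A'\Psi_\infty)$ satisfies $0\le\Psi\le C\Theta_0$ and $L\Psi\ge\Omega_0/C$. The maximum principle yields $\mathcal G\Omega_0\le C\Theta_0$.

\emph{Step 3: periodization.} If $N=7$ and $x\in D$, then $r_0(x-j\ell e_1)\asymp r(x)+|j|\ell$ for $j\in\mathbb Z$. Moreover $\sum_j(r+|j|\ell)^{-\theta}\asymp r^{-\theta}(1+r/\ell)$ for $\theta>1$. So $\Theta$ and $\Omega$ are comparable to the sums of the translates of $\Theta_0$ and $\Omega_0$. Thus $\mathcal G\Omega\le C\Theta$ in both dimensions.

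This proves the bound on $\phi$. The equation and the boundary condition pass to the limit from bounded domains by elliptic estimates. Finally, on a ball of radius $\min\{r(x),1\}/10$ about $x$, the weights vary by a bounded factor and $|\Delta\phi|\le C\|f\|\Theta/\min\{r,1\}^2$. The interior and boundary gradient estimates complete the proof.
\end{proof}

\subsection{The linearization at a bubble}
With $y=(x-\xi)/\delta$, define on $\overline D$
\[
U_\delta=\delta^{-a}U(y),\qquad\Xi_i^\delta=\delta^{-a-2}\Xi_i(y),\qquad
f_0=e^{-t}U_\delta^q,\qquad V=qe^{-t}U_\delta^{q-1}.
\]
Since $U_\delta\le C\delta^ar^{2-N}$,
\begin{equation}\label{f0V}
f_0\le C\frac\delta r\,\Omega,\qquad V\Theta\le C\frac\delta r\,e^{-t}\,\Omega.
\end{equation}
For $f\in Y$ and $\phi=\mathcal Gf$, put $\tilde f(y)=\delta^{a+2}f(\xi+\delta y)$ and $\tilde\phi(y)=\delta^a\phi(\xi+\delta y)$. Then $-\Delta\tilde\phi=\tilde f+O(\delta^2)\tilde\phi$. If $\|f\|$ stays bounded along a sequence of parameters, Lemma \ref{Lgreen} shows that a subsequence of $\tilde\phi$ converges in $C^1_{\rm loc}(\R^N)$ to some $\psi$ with
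\begin{equation}\label{decay}
|\psi|+(1+|y|)|\nabla\psi|\le C(1+|y|)^{2-N}.
\end{equation}
A harmonic function satisfying \eqref{decay} vanishes. Therefore
\begin{equation}\label{toU}
\|f-f_0\|\to0\quad\Longrightarrow\quad\tilde f\to U^q\text{ in }C_{\rm loc}\ \text{ and }\ \tilde\phi\to U\text{ in }C^1_{\rm loc}.
\end{equation}

\begin{lemma}\label{Llin}
Let $\mathcal Kf=V\mathcal Gf-\sum_{i=0}^1\big(\int_D\Xi_i^\delta\,\mathcal Gf\big)\Xi_i^\delta$. There is $C_0$ such that, for $\delta$ small, $I-\mathcal K$ is invertible on $Y$ and $\|(I-\mathcal K)^{-1}\|\le C_0$.
\end{lemma}

\begin{proof}
For fixed parameters $\mathcal K$ is compact, by Lemma \ref{Lgreen} and because $V\Theta/\Omega\to0$ at infinity in $D$. By the Fredholm alternative it suffices to exclude a sequence with $\delta\to0$, $\|f\|=1$ and $\|f-\mathcal Kf\|\to0$.

Along such a sequence, a limit $\psi$ of $\tilde\phi$ satisfies \eqref{decay} and
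\[
-\Delta\psi-qU^{q-1}\psi=-\sum_i\Big(\int\Xi_i\psi\Big)\Xi_i.
\]
Testing with $\zeta_j$ gives $\int\Xi_j\psi=0$, so the right hand side vanishes. As $\psi$ is even in $y_1,\dots,y_{N-1}$, it is a combination of $\zeta_0$ and $\zeta_1$. The same two conditions then force $\psi=0$.

Consequently $\mathcal Kf/\Omega\to0$ uniformly on $\{r\le M\delta\}$ for each fixed large $M$. On $\{r\ge M\delta\}$ we have $|\mathcal Kf|\le C\Omega/M$ by \eqref{f0V}. Hence $\|\mathcal Kf\|\to0$, which contradicts $\|f\|=1$.
\end{proof}

\section{Fixed-point construction}\label{S4}

\begin{lemma}\label{Lnl}
Let $\omega=\delta/r+\delta+\delta/\ell$. For each $A>0$ there is $C_A$ such that, for $|s|\le A\Theta(x)$,
\[
R(t,s)+R_s(t,s)\,\Theta\le C_A\,\omega\,\Omega.
\]
\end{lemma}

\begin{proof}
Since $R\le s_+R_s$, it is enough to prove $R_s\le C_A\omega\delta r^{-3}$ for $0\le s\le A\Theta$.

If $N=6$, then $s\le C_A\delta^{-2}$ and $\delta^{\varepsilon}\to1$. Hence
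\[
R_s\le p(p-1)(w+s)^\varepsilon s\le C_A\Theta\le C_A\delta r^{-3}(\delta/r+\delta).
\]
Let $N=7$, so that $\frac32<p<2$. Where $r\ge1$,
\[
R_s\le p(p-1)w^{p-2}s\le C_Ae^{t/2}\Theta\le C_A\delta^{5/2}\ell^{-1}r^{-3}.
\]
Where $r<1$ we have $\Theta\le2\theta$, with $\theta=\delta^{5/2}r^{-5}(1+r/\ell)\in[\delta^{5/2},2\delta^{-5/2}]$. So $\theta^\varepsilon\le C$ and
\[
R_s\le ps^{p-1}\le C_A\theta^{4/5}\le C_A\delta r^{-3}(\delta/r+\delta/\ell).\qedhere
\]
\end{proof}

\begin{proposition}\label{Pfix}
For $\delta$ small there is $f\in Y$, with $f\ge0$ and $\|f-f_0\|=o(1)$, such that $\phi=\mathcal Gf$ is positive in $\R^N_+$, belongs to $C^2(\overline{\R^N_+})$, and solves
\begin{equation}\label{proj}
L\phi=R(t,\phi)-E,\qquad E=\tau_0\Xi_0^\delta+\tau_1\Xi_1^\delta,
\end{equation}
for some $\tau_0,\tau_1\in\R$. For fixed $\varepsilon$ and $\ell$, the triple $(f,\tau_0,\tau_1)$ depends continuously on $(\mu_1,\mu_2)\in Q$.
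\end{proposition}

\begin{proof}
We look for a fixed point of
\[
\mathcal N(f)=R(t,\mathcal Gf)-\sum_i\tau_i(f)\Xi_i^\delta,\qquad
\tau_i(f)=\int_D(\mathcal Gf-U_\delta)\,\Xi_i^\delta.
\]
Since $aq=a+2$ and $\delta^\varepsilon\to1$, we have, uniformly in $t$ and locally uniformly in $s$,
\begin{equation}\label{Rlim}
\delta^{a+2}R(t,\delta^{-a}s)\to s_+^q,\qquad\delta^2R_s(t,\delta^{-a}s)\to qs_+^{q-1}.
\end{equation}
We claim that, as $\delta\to0$ and $\varsigma\to0$,
\begin{equation}\label{claim}
\|\mathcal N(f_0)-f_0\|\to0,\qquad
\sup_{\|f-f_0\|\le\varsigma}\big\|\big(R_s(t,\mathcal Gf)-V\big)\Theta\big\|\to0.
\end{equation}
On $\{r\le M\delta\}$, both functions divided by $\Omega$ tend to zero uniformly, by \eqref{toU} and \eqref{Rlim}. On $\{r\ge M\delta\}$ they are at most $(C/M+o(1))\Omega$, by Lemma \ref{Lnl} and \eqref{f0V}. Letting $M\to\infty$ proves \eqref{claim}.

By \eqref{claim} and Lemma \ref{Lgreen}, we can fix $\varsigma>0$ so that, for $\delta$ small, $\mathcal N-\mathcal K$ has Lipschitz constant at most $1/(2C_0)$ on $\mathcal B=\{\|f-f_0\|\le\varsigma\}$. The map $(I-\mathcal K)^{-1}(\mathcal N-\mathcal K)$ then has Lipschitz constant at most $\frac12$ on $\mathcal B$ and moves $f_0$ by $o(1)$. So it has a fixed point $f=\mathcal N(f)$ with $\|f-f_0\|=o(1)$.

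On the supports of the $\Xi_i^\delta$ we have $f>0$ by \eqref{toU}. Elsewhere $f=R(t,\phi)\ge0$. Thus $\phi>0$. Since $f$ is locally Lipschitz, Schauder estimates give $\phi\in C^2(\overline{\R^N_+})$.

For the continuity, note that the set $Y$ does not depend on $(\mu_1,\mu_2)$, while its norm and the functions $f_0$, $\Xi_i^\delta$ vary continuously. So the fixed point $f^*$ at a given parameter lies in the ball $\mathcal B$ of every nearby parameter. For the nearby map $\mathcal N$ and its fixed point $f$ we then have $\|f-f^*\|\le2C_0\|\mathcal N(f^*)-f^*\|$, which tends to zero as the parameters approach each other.
\end{proof}

\section{The reduced equations}\label{S5}

\subsection{Two exact identities}
Suppose that $-\Delta u=F_s(t,u)-E$. Put $\mathsf e=\frac12|\nabla u|^2-F(t,u)$ and $\Lambda u=(x-\xi)\cdot\nabla u+au$. Direct differentiation gives
\begin{align}
\operatorname{div}\big(\Lambda u\,\nabla u-\mathsf e\,(x-\xi)\big)&=E\,\Lambda u+NF-auF_s+(t-d)F_t,\label{div1}\\
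\operatorname{div}\big(u_t\nabla u-\mathsf e\,e_N\big)&=E\,u_t+F_t.\label{div2}
\end{align}
Let $\phi$ be given by Proposition \ref{Pfix}. Equation \eqref{proj} has the above form with
\[
F=K-\frac{s^2}2,\qquad K=\frac{(w+s)^{p+1}-w^{p+1}}{p+1}-w^ps\qquad(s\ge0).
\]
The function $K$ is homogeneous of degree $p+1$ in $(w,s)$, and $\partial_wK=R$. Since $a(q+1)=N$, we obtain
\[
F_t=-ZR,\qquad NF-asF_s=-a\varepsilon K+awR-s^2.
\]

Let $\Sigma_0=\partial D\cap\{t=0\}$ and, for $N=7$, let $\Sigma_1=\partial D\cap\{x_1=\ell/2\}$. We integrate \eqref{div1} and \eqref{div2} over $D\cap\{|x'|<\rho,\ t<\rho\}$ and let $\rho\to\infty$. For fixed parameters, $\phi$ and $\nabla\phi$ are $O((1+|x'|)^{-3}e^{-t/2})$, and $D$ has five unbounded tangential directions. So the outer boundary terms are $O(1/\rho)$. On the faces $x_1=\pm\ell/2$ we have $\partial_1\phi=0$ by symmetry. The result is
\begin{align}
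\mathcal D:=\int_DE\,\Lambda\phi&=a\varepsilon\int_DK+\int_D\phi^2-\int_D\big(aw-(t-d)Z\big)R+\frac d2\int_{\Sigma_0}\phi_t^2-\ell\int_{\Sigma_1}\mathsf e,\label{Did}\\
\mathcal T:=\int_DE\,\phi_t&=\int_DZR-\frac12\int_{\Sigma_0}\phi_t^2.\label{Tid}
\end{align}
The last term of \eqref{Did} is absent when $N=6$.

By \eqref{toU} and the choice of $\Xi_i$, the vector $(\mathcal D,\delta\mathcal T)$ is the image of $(\tau_0,\tau_1)$ under a matrix $I+o(1)$. Hence, for $\delta$ small,
\begin{equation}\label{kill}
\mathcal D=\mathcal T=0\quad\Longrightarrow\quad E=0.
\end{equation}
So only the leading order of each term in \eqref{Did} and \eqref{Tid} is needed.

\subsection{Leading terms}

\begin{lemma}\label{Lbulk}
With $\beta=c_q^q-c_q>0$,
\begin{gather*}
\int_DK\to\frac1{q+1}\int_{\R^N}U^{q+1},\qquad\delta^{-2}\int_D\phi^2\to\int_{\R^N}U^2,\qquad\delta^{-a}\int_Df\to m,\\
\delta^{-a}\int_D\big(aw-(t-d)Z\big)R\to ac_qm,\qquad\frac1{d\delta^a}\int_DZR\to\beta m.
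\end{gather*}
\end{lemma}

\begin{proof}
We have $\phi\le C\Theta$, $f+R\le C\Omega$ and $0\le K\le C\phi^2+\phi R\le C(1+\delta r^{-3})\Theta^2$. By \eqref{int1} and \eqref{int2}, the region $\{r\ge M\delta\}$ contributes at most $C/M$ to each of
\[
\int_DK,\qquad\delta^{-2}\int_D\phi^2,\qquad\delta^{-a}\int_Df,\qquad\delta^{-a}\int_DR.
\]
On $\{r\le M\delta\}$ we use \eqref{toU} and \eqref{Rlim}. This proves the first three limits, and also $\delta^{-a}\int_DR\to m$.

Next, $|w(t)-w(d)|+|Z(t)-Z(d)|+|t-d|Z(t)\le C\min\{r,1\}$. By \eqref{int1}, setting $t=d$ in the factors that multiply $R$ causes an error $O(\delta^{a+1}|\log\delta|)=o(d\delta^a)$. Finally $w(d)\to c_q$ and $Z(d)/d\to\beta$.
\end{proof}

For the boundary terms we use a consequence of Lemma \ref{Lgreen}. Everywhere if $N=6$, and on $\{r\ge\ell/2\}$ if $N=7$,
\begin{equation}\label{far}
\phi\le C\sigma r^{-4}(1+r)e^{-t/2},\qquad|\nabla\phi|\le C\sigma r^{-5}(1+r)^2e^{-t/2}.
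\end{equation}

\begin{lemma}\label{Lbottom}
One has $\displaystyle\int_{\Sigma_0}\phi_t^2=\Big(\frac{m^2}{16\pi^3}+o(1)\Big)\delta^a\sigma d^{-5}$.
\end{lemma}

\begin{proof}
Put $\hat\phi(z)=\sigma^{-1}d^4\phi(dz)$ and $\hat f(z)=\sigma^{-1}d^6f(dz)$, so that $-\Delta\hat\phi=\hat f+O(d^2)\hat\phi$. Let $\bar z\in\overline{\R^6_+}$ consist of the last six coordinates of $z$, and let $\bar e=(0,\dots,0,1)$.

For $\bar z$ in a compact set not containing $\bar e$, we eventually have $\hat\phi\le C|\bar z-\bar e|^{-4}$ and $\hat f=O(\delta/d)$. The first bound in \eqref{int1} shows that $\hat\phi$ is locally uniformly integrable near $\{\bar z=\bar e\}$. So a subsequence converges in $L^1_{\rm loc}$, and in $C^1_{\rm loc}$ up to the boundary away from $\{\bar z=\bar e\}$. If $N=7$, the limit does not depend on $z_1$, because the period $\ell/d$ tends to zero.

By Lemma \ref{Lbulk}, the mass of $\hat f$ tends to $m$ if $N=6$. If $N=7$, its mass per unit length in $z_1$ tends to $m$. By \eqref{int1} this mass concentrates at $\bar z=\bar e$. Thus the limit of $\hat\phi$ is $m$ times the Dirichlet Green function of $-\Delta$ in $\R^6_+$ with pole $\bar e$. Its inner normal derivative is $mP$, where
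\[
P(\bar z')=\frac2{\pi^3}(1+|\bar z'|^2)^{-3},\qquad\int_{\R^5}P^2=\frac1{16\pi^3}.
\]
By \eqref{far}, the part of $\Sigma_0$ where $|x'|\ge Md$ contributes at most $CM^{-5}\delta^a\sigma d^{-5}$. Here we used $\delta^a\sigma=\sigma^2$ for $N=6$ and $\delta^a\sigma=\ell\sigma^2$ for $N=7$. Scaling back and letting $M\to\infty$ gives the claim.
\end{proof}

\begin{lemma}\label{Lside}
If $N=7$, there is an absolute constant $\mathsf b>0$ such that $\ell\int_{\Sigma_1}\mathsf e=(\mathsf b+o(1))\delta^5\ell^{-5}$.
\end{lemma}

\begin{proof}
Put $\check\phi(z)=\delta^{-5/2}\ell^5\phi(\xi+\ell z)$. Since $\ell=o(d)$, its domain exhausts $\R^7$. On bounded subsets of $\{|z_1|\le\frac12\}$ it is eventually at most $C(|z|^{-5}+|z|^{-4})$. As in the previous proof, $-\Delta\check\phi$ tends to a mass $m$ at each point of $\mathbb Ze_1$, and to zero locally uniformly elsewhere. Hence $\check\phi\to m\Phi$ in $C^1_{\rm loc}(\R^7\setminus\mathbb Ze_1)$, where $\Phi$ is the sum of the Newtonian kernels centred at these points.

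The measure of $\Sigma_1\cap\{r\le\rho\}$, weighted by $e^{-t}$, is at most $C\rho^6/(1+\rho)$. So \eqref{far} gives
\[
\ell\int_{\Sigma_1\cap\{r\ge M\ell\}}|\nabla\phi|^2\le CM^{-4}\delta^5\ell^{-5},\qquad
\ell\int_{\Sigma_1}\phi^2\le C\delta^5\ell^{-3}.
\]
On $\Sigma_1$ we have $|F|\le C(1+R_s)\phi^2\le C(1+\delta\ell^{-3})\phi^2$ by Lemma \ref{Lnl}. Hence $\ell\int_{\Sigma_1}|F|\le C(\ell^2+\delta/\ell)\delta^5\ell^{-5}$. The lemma follows with $\mathsf b=\frac{m^2}2\int_{\{z_1=1/2\}}|\nabla\Phi|^2\in(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T6} and \ref{T7}]
Since $d^6=\mu_2^6\sigma$, Lemmas \ref{Lbulk} and \ref{Lbottom} give
\begin{equation}\label{Texp}
\frac{\mathcal T}{md\delta^a}=\beta-\frac m{32\pi^3}\,\mu_2^{-6}+o(1).
\end{equation}
They also give $d\int_{\Sigma_0}\phi_t^2=O(d^2\delta^a)=o(\delta^2)$.

If $N=6$, then $a=q=2$, $c_q=\frac32$, $\beta=\frac34$, $m=\int U^2=96\pi^3$ and $\int U^3=\frac{12}5m$. Thus \eqref{Did} reads $\mathcal D=\frac85m\varepsilon+m\delta^2-3m\delta^2+o(\varepsilon)$, that is,
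\begin{equation}\label{D6}
\frac{\mathcal D}{2m\varepsilon}=\frac45-\mu_1^2+o(1).
\end{equation}
If $N=7$, then $\varepsilon$ and $\delta^a$ are $o(\delta^2)$, and Lemma \ref{Lside} gives
\begin{equation}\label{D7}
\frac{\mathcal D}{\delta^2}=\int_{\R^7}U^2-\mathsf b\,\mu_1^3+o(1).
\end{equation}

The limit in \eqref{D6} or \eqref{D7} changes sign at a single point $\mu_1^*>0$, and the limit in \eqref{Texp} at a single point $\mu_2^*>0$. These points depend only on $N$. Take $Q=[\mu_1^*/2,2\mu_1^*]\times[\mu_2^*/2,2\mu_2^*]$. The functions $\mathcal D$ and $\mathcal T$ are continuous on $Q$ by Proposition \ref{Pfix}. For $\delta$ small the Poincar\'e--Miranda theorem provides a common zero, and this zero tends to $(\mu_1^*,\mu_2^*)$. There $\phi$ solves \eqref{eqphi}, by \eqref{kill}. Since $0<\phi\le C\Theta$, the function $v=w+\phi$ is a bounded positive solution of \eqref{P}.

We have $\delta^a\Theta\le4(\delta/r)^2$. Together with \eqref{toU}, this shows that $\delta^a\sup v\to U(0)$, and that $\delta^a\phi\ge U(0)/2$ only where $r\le C\delta$.

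For $N=6$ we have $U(0)=24$, $(\mu_1^*)^2=\frac45$ and $(\mu_2^*)^6=4$, which gives the asymptotics in Theorem \ref{T6}. For $N=7$, suppose that the translation by $T\in\R^6$ preserves $v$. Then every multiple of $T$ lies within $C\delta=o(\ell)$ of $\ell\mathbb Ze_1$, and so $T\in\ell\mathbb Ze_1$. Solutions with different $\ell$ are therefore not congruent.
\end{proof}

\section{Projection and local rigidity}\label{S6}

In this section $N$ and $p$ are fixed. Suppose that there is a sequence of bounded positive solutions $v\ne w$ of \eqref{P} with $\|v-w\|_{L^\infty}\to0$. We omit the index, and limits and constants now refer to this sequence.

The function $\phi=v-w$ is positive; see \cite{So1} or \cite[Lemma 7]{Le}. As in \cite{So2}, we project \eqref{eqphi} onto $Z$:
\begin{equation}\label{lam}
\lambda(x'):=\frac1\nu\int_0^\infty\phi Z\,dt,\qquad-\Delta\lambda=\frac1\nu\int_0^\infty R(t,\phi)Z\,dt.
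\end{equation}
Thus $\lambda$ is positive and superharmonic, and it tends to zero uniformly. We shall use the standard maximum principle for bounded solutions of $\Delta u\ge cu$, with $\inf c>0$, in a half-space or in the whole space.

\subsection{The reduced equation for arbitrary small solutions}

\begin{lemma}\label{Lred}
Uniformly in $\R^{N-1}$, one has $-\Delta\lambda=C_p\lambda^2+(\kappa+o(1))\lambda^3$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\phi\le C\lambda w$.} This sharpens the tail estimate of \cite[Proposition 14]{Le}, by the same method. We have $\Delta\phi=c\phi$ with $1-pv^{p-1}\le c\le1$. Fix $T>0$. We apply the local maximum principle with exponent $\frac13$ \cite[Theorems 9.20 and 9.26]{GT}, then H\"older's inequality with $Z^{-1/2}\in L^1(0,T+1)$, and then the superharmonicity of $\lambda$. This gives
\begin{equation}\label{slab}
\sup_{t\le T}\phi(x',t)\le C_T\Big(\int_{B_1(x')\times(0,T+1)}\phi^{1/3}\Big)^3\le C_T\int_{B_1(x')}\lambda\le C_T\lambda(x').
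\end{equation}

There is a fixed $T_0$ such that eventually $pv^{p-1}\le\frac12$ for $t\ge T_0$. By the maximum principle, $v\le Ce^{-t/\sqrt2}$. Hence $c\ge1-C_1e^{-\theta t}$ with $\theta=(p-1)/\sqrt2$. Put
\[
\psi(t)=e^{-t}-\frac{C_1}{\theta(2+\theta)}e^{-(1+\theta)t},
\]
and fix $T\ge T_0$ with $\psi\ge\frac12e^{-t}$ on $[T,\infty)$. There $\psi''\le c\psi$, and so $\Delta(\lambda\psi)\le c\lambda\psi$. By \eqref{slab} and the maximum principle, $\phi\le C\lambda\psi$ for $t\ge T$. This proves the claim. Taylor's formula now gives
\begin{equation}\label{taylor}
R(t,\phi)=\frac{p(p-1)}2w^{p-2}\phi^2+\frac{p(p-1)(p-2)}6w^{p-3}\phi^3+O(\lambda^4w^p).
\end{equation}

\emph{Step 2: $\lambda$ varies slowly.} By \eqref{lam} and \eqref{taylor}, $0\le-\Delta\lambda\le C\lambda^2$. Take any sequence of points $x_0'$. By Harnack's inequality, $\lambda(x_0'+\cdot)/\lambda(x_0')$ subconverges in $C^1_{\rm loc}$ to a positive entire harmonic function, which is constant. Hence $\nabla\lambda/\lambda\to0$ uniformly. It follows that $\Delta(\lambda^2)=o(\lambda^2)$ and $\Delta(\lambda^4)=o(\lambda^4)$.

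\emph{Step 3: the transverse part.} Put $\chi=\phi-\lambda Z-\lambda^2h$, which is orthogonal to $Z$ for each $x'$. Write $\|\cdot\|_2$ for the norm of $L^2(0,\infty)$. Up to a multiple of $Z$,
\[
L\chi=R(t,\phi)-\lambda^2g+h\,\Delta(\lambda^2).
\]
By Step 1, $\|R-\lambda^2g\|_2\le C\lambda^3+C\lambda\|\chi\|_2$. By Schauder estimates, the derivatives of $\phi$ up to order two decay exponentially in $t$. We may therefore differentiate under the integral sign and obtain
\[
\tfrac12\Delta_{x'}\|\chi\|_2^2\ge\int_0^\infty\chi\,(\mathcal L\chi-L\chi)\,dt
\ge(\gamma-C\lambda)\|\chi\|_2^2-o(\lambda^2)\|\chi\|_2\ge\tfrac\gamma2\|\chi\|_2^2-o(\lambda^4).
\]
For each fixed $\epsilon>0$, the bounded function $u=\|\chi\|_2^2-\epsilon\lambda^4$ thus eventually satisfies $\Delta u\ge\gamma u$. So $u\le0$, and $\|\chi\|_2=o(\lambda^2)$ uniformly.

Finally we insert $\phi=\lambda Z+\lambda^2h+\chi$ into \eqref{taylor} and integrate against $Z$. As $w^{p-2}Z$ is bounded and $\phi\le C\lambda w$, the terms other than those defining $C_p$ and $\kappa$ are $o(\lambda^3)$.
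\end{proof}

\subsection{Blow-up of the amplitude}

\begin{proof}[Proof of Theorem \ref{Tgap}]
If the theorem fails, there is a sequence as above. Let $\alpha=\sup\lambda\to0$, choose $x_0'$ with $\lambda(x_0')/\alpha\to1$, and set
\[
u(y)=\alpha^{-1}\lambda\big(x_0'+(C_p\alpha)^{-1/2}y\big).
\]
Then $0<u\le1$, and Lemma \ref{Lred} gives
\[
-\Delta u=u^2-\alpha bu^3,\qquad b\to-\kappa/C_p\quad\text{uniformly in }\R^{N-1}.
\]
A subsequence converges in $C^1_{\rm loc}$ to a positive solution $W$ of $-\Delta W=W^2$ with $W(0)=\max W=1$. In $\R^5$ this equation has no positive solution \cite{GS}, which settles the case $N=6$.

Let $N=7$ and $\kappa<0$. By the classification of positive solutions in $\R^6$ \cite{CGS}, $W=(1+|y|^2/24)^{-2}$. We use the Pohozaev sign argument familiar from the Yamabe problem; see for instance \cite{LZ}. Let
\[
\rho=\sup\{\rho':u\le2W\text{ in }B_{\rho'}\}\in(0,\infty].
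\]
Then $\rho\to\infty$, and $|\nabla u|\le C(1+|y|)^{-5}$ in $B_{\rho/2}$.

\emph{Step 1: a Pohozaev quantity is positive.} Apply \eqref{div1} in $\R^6$ with $\xi=0$, $a=2$, $F=s^3/3$ and $E=\alpha bu^3$. This gives
\[
\mathcal P(\rho'):=\int_{\partial B_{\rho'}}\Big[\Lambda u\,\partial_ru-\rho'\Big(\frac{|\nabla u|^2}2-\frac{u^3}3\Big)\Big]=\alpha\int_{B_{\rho'}}bu^3\Lambda u.
\]
By dominated convergence,
\[
\int_{B_{\rho/2}}bu^3\Lambda u\to-\frac\kappa{C_p}\int_{\R^6}W^3\Lambda W=-\frac\kappa{2C_p}\int_{\R^6}W^4>0.
\]
If $\rho=\infty$, then $\mathcal P(\rho')\to0$ as $\rho'\to\infty$, so the integral on the left vanishes. Hence eventually $\rho<\infty$ and $\mathcal P(\rho/2)>0$.

\emph{Step 2: the limit at scale $\rho$.} The functions $\hat u(z)=\rho^4u(\rho z)$ are positive and superharmonic in $\R^6$, and $\hat u\le C|z|^{-4}$ in $B_1$. By the weak Harnack inequality they are bounded in $L^s_{\rm loc}(\R^6)$ for $s<\frac32$. A subsequence converges in $L^1_{\rm loc}(\R^6)$ and in $C^1_{\rm loc}(B_1\setminus\{0\})$.

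In $B_1$, the measures $-\Delta\hat u$ tend to the mass $\int W^2$ at the origin, by dominated convergence. So the limit of $\hat u$ is $576|z|^{-4}+H$, where $H$ is superharmonic in $\R^6$ and harmonic in $B_1$. Since $H\ge-576|z|^{-4}$, the minimum principle gives $H\ge0$.

Now $\rho^4\mathcal P(\rho/2)$ converges to the quadratic part of the Pohozaev integral of $576|z|^{-4}+H$ over $\partial B_{1/2}$. That integral is the same over every smaller sphere. Shrinking the sphere shows that it equals $-8\cdot576\,\pi^3H(0)$. By Step 1, $H(0)\le0$, and therefore $H\equiv0$.

\emph{Step 3: uniform convergence on $\partial B_1$.} Let $A=\{\frac12<|z|<2\}$. By Step 2, $\int_A(-\Delta\hat u)\to0$. Write $-\Delta\hat u=\hat V\hat u$. Since $\frac12u^2\le-\Delta u\le u^2$ and $u\le1$, we have $0\le\hat V\le\rho^2u(\rho z)$ and
\[
\int_A\hat V^3\le\int_{\rho A}u^3\le2\int_{\rho A}(-\Delta u)=2\int_A(-\Delta\hat u)\to0.
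\]
For $s>1$ and $\zeta\in C_c^\infty(A)$, testing with $\zeta^2\hat u^{s-1}$ and using Sobolev's inequality gives
\[
\|\zeta\hat u^{s/2}\|_{L^3}^2\le C_s\|\hat V\|_{L^3(A)}\|\zeta\hat u^{s/2}\|_{L^3}^2+C_s\int|\nabla\zeta|^2\hat u^s.
\]
The first term on the right can eventually be absorbed. Iterating from some $s\in(1,\frac32)$, we find that $\hat u$ is bounded in $L^s_{\rm loc}(A)$ for every finite $s$. As $0\le-\Delta\hat u\le\rho^{-2}\hat u^2$, it follows that $\hat u\to576$ uniformly on $\partial B_1$.

By the definition of $\rho$, however, $u=2W$ at some point of $\partial B_\rho$. Hence $\max_{\partial B_1}\hat u\to1152$, a contradiction.
\end{proof}

\appendix
\section{The sign of the cubic coefficient}\label{SA}

The spectral bound below was used in \cite[Appendix A]{Le} in the limit $p\downarrow1$. We evaluate it for all $p\le9/5$.

\begin{proof}[Proof of Proposition \ref{Pk}]
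Put $k=2/(p-1)\ge\frac52$ and $y=\tanh(t/k)$. Then
\[
Z=yw,\qquad g=\frac{(k+1)(k+2)}{k^3}\,y^2(1-y^2)w,\qquad\gamma=\frac{4(k-1)}{k^2}.
\]
With $\mathsf n=kc_p^2/2$ and Euler's beta function $\mathrm B$,
\[
\int_0^\infty w^2y^i(1-y^2)^j\,dt=\mathsf n\,\mathrm B\Big(\frac{i+1}2,k+j\Big).
\]
Write $B=\mathrm B(\frac32,k)$, so that $\nu=\mathsf nB$ and $\int gZ=\mathsf n/k^3$. Since $\mathcal L\ge\gamma$ on $Z^\perp$, we have $\int gh\le\gamma^{-1}(\|g\|_2^2-C_p^2\nu)$. Hence \eqref{kappa} gives
\[
k^4B\kappa\le\frac{(k+1)^2(k+2)^2\,\mathrm B(\frac52,k+2)-B^{-1}}{2(k-1)}-\frac{(k-2)(k+1)(k+2)}3\,\mathrm B\big(\tfrac52,k+1\big).
\]
We insert $\mathrm B(\frac52,k+1)=\frac{6kB}{(2k+3)(2k+5)}$ and $\mathrm B(\frac52,k+2)=\frac{2(k+1)}{2k+7}\mathrm B(\frac52,k+1)$, and obtain
\[
2(k-1)k^4\kappa\le\frac{4k(k+1)(k+2)(k^3+11k^2+32k-8)}{(2k+3)(2k+5)(2k+7)}-B^{-2}.
\]

We need the classical inequality $\Gamma(x+1)^2\ge(x+\frac14)\Gamma(x+\frac12)^2$ for $x>0$. It holds because the quotient of the two sides decreases under $x\mapsto x+1$ and tends to $1$. With $x=k+\frac12$ it gives $B^{-2}\ge k^2(4k+3)/\pi>\frac7{22}k^2(4k+3)$. It therefore suffices to show that
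\begin{multline*}
7k(4k+3)(2k+3)(2k+5)(2k+7)-88(k+1)(k+2)(k^3+11k^2+32k-8)\\
=136k^5+616k^4-660k^3-3758k^2-1315k+1408
\end{multline*}
is positive. For $k\ge\frac52$, the successive values in Horner's scheme are at least $136$, $956$, $1730$, $567$, $102$ and $1663$.
\end{proof}

\end{document}
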